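# Spectral statistics of large dimensional rank correlation matrices under general dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be independent copies of a random vector in $\mathbb R^p$ with continuous marginals, and let $M$ be the Spearman or the Kendall correlation matrix of this sample. For $p/n\to c\in(0,\infty)$, central limit theorems for the linear spectral statistics $\operatorname{tr}f(M)$ are known when the components of the vector are independent. We prove such a theorem for dependent components and all smooth $f$, with explicit mean and covariance functions. The only assumption on the copula is a moment bound for linear and bilinear forms in threshold indicators. It holds for every Gaussian copula with bounded condition number, for locally dependent vectors with arbitrary tails, and under a spectral gap. The main step is an expansion of the log-determinant of $M$, with error $n^{-1/2+\varepsilon}$, which identifies the effect of ranking on both the mean and the variance. As applications, we obtain the asymptotic power of spectral rank tests of independence, and a data-driven confidence interval for the log-determinant of the population Spearman matrix.

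*MSC:* 60B20, 62H15, 62G30. *Keywords:* Spearman's rho, Kendall's tau, copula, linear spectral statistics, central limit theorem.

## 1. Introduction

### 1.1. Matrix model

Let $X_1,\dots,X_n$ be independent copies of $X=(X(1),\dots,X(p))^T$, whose marginal distribution functions $F_i$ are continuous. Put $U(i)=F_i(X(i))$, and define $U_k$ from $X_k$ in the same way. The law of $U$ is the copula of $X$, and it may change with $n$. Throughout,
$$y:=p/n\to c\in(0,\infty).$$
Let $r_k(i)$ be the rank of $X_k(i)$ among $X_1(i),\dots,X_n(i)$, and let $s_{kl}=\operatorname{sign}(U_k-U_l)$, taken componentwise. Spearman's and Kendall's matrices are
$$\hat\rho=\frac{12}{n(n^2-1)}\sum_{k}\Big(r_k-\frac{n+1}2\mathbf 1\Big)\Big(r_k-\frac{n+1}2\mathbf 1\Big)^T,\qquad \hat\tau=\frac1{n(n-1)}\sum_{k\ne l}s_{kl}s_{kl}^T.$$
Their population versions are $\rho=12\operatorname{Cov}(U)$ and $\tau=\mathbb Es_{12}s_{12}^T$.

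### 1.2. Motivation from nonparametric statistics

Rank correlations need no moments, which makes their spectra attractive for testing independence. When the components of $X$ are independent, the theory is well developed. Bai and Zhou [3] found the limiting spectral distribution of $\hat\rho$, and Bandeira, Lodhia and Rigollet [4] found that of $\hat\tau$. Bao, Lin, Pan and Zhou [5] proved a CLT for $\operatorname{tr}\hat\rho^k$ and built a distribution-free test on it. Chen and Wang [8] extended this CLT to analytic functions, and Li, Wang and Li [18] obtained its counterpart for $\hat\tau$.

These theorems determine the size of a test. Its power, and any inference about a population that actually has dependence, require the law of the statistic away from independence. For sample covariance matrices this is supplied by the theorem of Bai and Silverstein [2]. For rank matrices under dependence, Li, Wang and Wang [17] and Wu and Wang [24] obtained the limiting spectral distributions, and Bouchaud et al. [7] did so for scale mixtures. Leung and Drton [16] gave detection rates for sums of squared rank correlations. The CLT under dependence is recorded as missing for both matrices in [17, Table 1], where the power problem is also raised. To our knowledge it has remained open, even for Gaussian data. We prove it here without a parametric model for the copula.

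### 1.3. Main result

For $t\in[0,1]^p$, let $\xi(t)=(\mathbf 1\{U(i)\le t_i\}-t_i)_{i\le p}$. We write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|_F$ for the Frobenius norm.

**Condition 1.1.** For each $q\ge2$ there is $K_q$, independent of $n$, such that for all $s,t\in[0,1]^p$, all vectors $x$ and all matrices $A$,
$$\|x^T\xi(t)\|_q\le K_q|x|,\qquad \big\|\xi(s)^TA\xi(t)-\mathbb E\,\xi(s)^TA\xi(t)\big\|_q\le K_q\|A\|_F.$$

This is a rank analogue of the quadratic form conditions in [3, 11]. It concerns the copula alone, and it is verified for several classes in Proposition 2.1.

We treat the two matrices together. Set $(M,\gamma,\theta)=(\hat\rho,3,0)$ or $(\hat\tau,2,\frac12)$, and
$$u(x)=\sqrt\gamma\,(2x-\mathbf 1),\qquad h(x,t)=\sqrt\gamma\operatorname{sign}(x-t)-u(x)+u(t).$$
The kernel $h$ is antisymmetric, and $\mathbb Eh(U,t)=0$. With $u=u(U)$, define
$$\Sigma=\mathbb Euu^T,\qquad \Psi(t)=\mathbb E\big[u\,h(U,t)^T+h(U,t)u^T\big],$$
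$$\Omega(t)=\mathbb E\,h(U,t)h(U,t)^T,\qquad \Omega=\mathbb E\,\Omega(U).$$
Thus $\Sigma=\gamma\rho/3$ and $\Omega=\gamma(\tau-2\rho/3)$. Let $\kappa_{ijkl}$ be the fourth cumulant tensor of $u$, and put
$$\kappa(A,B)=\sum\kappa_{ijkl}A_{ij}B_{kl},\qquad \mathcal K(A,B,C,D)=\sum\kappa_{ijkl}\kappa_{i'j'k'l'}A_{ii'}B_{jj'}C_{kk'}D_{ll'}.$$

For $\operatorname{Im}z>0$, the system
$$\delta=\frac1n\operatorname{tr}\Sigma\Pi,\qquad b=\frac1{1+\delta},\qquad \Pi=(\theta\Omega+b\Sigma-z)^{-1}\tag{1.1}$$
has a unique solution with $\operatorname{Im}\delta>0$. Both $\delta(z)$ and $\operatorname{tr}\Pi(z)$ are Stieltjes transforms of finite positive measures [21]. Let $\nu$ be the measure, of mass $p$, belonging to $\operatorname{tr}\Pi$. This is the first order approximation of [17, 24]. All functions of $z$ are extended to the lower half-plane by conjugation.

Put $\omega=n^{-1}\operatorname{tr}\Omega\Pi$ and
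$$J_z(t)=b\Psi(t)+2\theta(\Omega(t)-\Omega),\qquad \ell_z=b\,(u^T\Pi u-\operatorname{tr}\Sigma\Pi)+\operatorname{tr}\Pi J_z(U).$$
Let a prime denote evaluation at a second point $w$, and let $\lambda=1/n$. The covariance kernel is given by
$$a(z,w)=\lambda bb'\operatorname{tr}\Sigma\Pi\Sigma\Pi',\qquad \chi(z,w)=(\lambda bb')^2\,\mathcal K(\Pi,\Pi,\Pi',\Pi'),$$
$$\mathfrak v(z,w)=\lambda\,\mathbb E\ell_z\ell_w+\tfrac12\chi-2\log(1-a)-2a.\tag{1.2}$$
The mean kernel is $\mathfrak m=\mathfrak m_0+\mathfrak m_1$, where
$$\mathfrak m_0(z)=\tfrac12\log(1-a(z,z))-\frac{b^2}{2n}\kappa(\Pi,\Pi)-\tfrac14\chi(z,z),\tag{1.3}$$
$$\mathfrak m_1(z)=\log b-\frac bn\mathbb E\,u^T\Pi J_z(U)\Pi u-\frac1{2n}\mathbb E\operatorname{tr}(\Pi J_z(U))^2+\begin{cases}b\omega,&M=\hat\rho,\\(1-b)(1-\omega)-\omega^2/4,&M=\hat\tau.\end{cases}\tag{1.4}$$
Logarithms are principal. By Lemma 3.1 below, $\nu$ is supported in $[x_-,x_+]$ and both kernels are holomorphic off this interval, where
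$$x_-=\theta\lambda_{\min}(\Omega)+\lambda_{\min}(\Sigma)(1-\sqrt y)_+^2,\qquad x_+=\theta\|\Omega\|+\|\Sigma\|(1+\sqrt y)^2.$$
A kernel $g$ acts on a smooth function $f$ by
$$\langle f,g\rangle=\lim_{\eta\downarrow0}\frac1{2\pi\mathrm i}\int f'(x)\,[g(x+\mathrm i\eta)-g(x-\mathrm i\eta)]\,dx.$$
For analytic $f$ this equals $-\frac1{2\pi\mathrm i}\oint f'(z)g(z)\,dz$, taken around $[x_-,x_+]$. Set $\mu(f)=\langle f,\mathfrak m\rangle$, and obtain $\sigma(f_1,f_2)$ by pairing $\mathfrak v$ with $f_1$ in $z$ and with $f_2$ in $w$.

We call a sequence of random vectors *asymptotically Gaussian* with mean $\mu_n$ and covariance $\sigma_n$ if these parameters are bounded and the vectors converge in law to $N(\mu,\sigma)$ along every subsequence on which $(\mu_n,\sigma_n)\to(\mu,\sigma)$.

**Theorem 1.2.** *Assume Condition 1.1, and let $M=\hat\rho$ or $\hat\tau$. Let $f_1,\dots,f_r$ be real functions that are $C^\infty$ near a fixed compact interval containing $[x_-,x_+]$ for all large $n$.*

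*(i) The vector*
$$\Big(\operatorname{tr}f_i(M)-\int f_i\,d\nu\Big)_{i\le r}$$
*is asymptotically Gaussian with means $\mu(f_i)$ and covariances $\sigma(f_i,f_j)$.*

*(ii) The same holds jointly for the matrices computed from finitely many deterministic subsamples $I\subset\{1,\dots,n\}$ with $\liminf|I|/n>0$. For each subsample, $|I|$ replaces $n$ in all definitions, including that of $x_\pm$. The covariance between $I$ and $I'$ is given by (1.2) with*
$$\lambda=\frac{|I\cap I'|}{|I|\,|I'|},$$
*where quantities at $z$ belong to $I$ and quantities at $w$ belong to $I'$.*

**Remark 1.3.** The terms $J_z$ and $\mathfrak m_1$ come from ranking. They are of the same order as the others, so the ranks cannot be replaced by the $U_k$, although this is legitimate for the limiting spectral distribution. Under independence, $\Omega(t)=\Sigma=\frac\gamma3I$ and $\Psi(U)=\operatorname{diag}(\frac\gamma3-u(i)^2)$. Then $\ell_z=0$ and $\chi=O(1/n)$, so the first two terms of (1.2) are invisible in the null theory.

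**Remark 1.4.** Some restriction on the copula is needed, since a common random scale changes even the first order limit [7]. Condition 1.1 excludes such models. It also forces $\|\rho\|$ to be bounded.

### 1.4. Methodologies of the proof

The proofs in [5, 8] rest on the independence of the rows of the matrix of ranks. Under dependence, neither its rows nor its columns are independent. As in [4, 17, 18, 24], we start from Hoeffding's decomposition of the sign, which approximates $M$ by
$$M_0=\theta\Omega+S,\qquad S=\frac1n\sum_ku_ku_k^T,\qquad u_k=u(U_k).$$
The remainder is essentially a matrix-valued U-statistic $\Delta$ of norm about $n^{-1/2}$. It is built from the same data as $M_0$, and its first and second order effects on $\operatorname{tr}f(M)$ are both of order one.

We compute these effects by separating two roles of an observation: it supplies one column, and it moves the ranks in all the other columns. The second role produces a sum of independent variables $n^{-1}\operatorname{tr}\Pi J_z(U_k)$ and a deterministic shift. The interaction of the two roles produces a further shift.

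We analyze $M_0$ by replacing $b\Sigma/n$ with $u_ku_k^T/n$, one observation at a time. This is a discrete form of the method of characteristics (compare [23]), and it gives an explicit martingale. For earlier CLTs on sums of rank one matrices with dependent entries, see [12], and for overlapping matrices, see [15]. Smooth test functions are handled by the Helffer–Sjöstrand formula, as in [20]. Outliers are excluded by an idea of [13].

### 1.5. Organization and notation

Section 2 contains examples and applications, and Section 3 collects tools. The effect of ranking is computed in Section 4, which is the core of the paper. Section 5 gives the martingale representation, and Section 6 completes the proof.

We write $\|A\|$ and $\|A\|_*$ for the operator and nuclear norms. The operator $\mathbb E_k$ integrates out $U_k$ only, $Q_k=1-\mathbb E_k$, and $\mathcal F_j=\sigma(U_1,\dots,U_j)$. We put $Z_k=u_ku_k^T-\Sigma$.

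Unless stated otherwise, $z$ ranges over a fixed bounded set and $\eta=\operatorname{Im}z>0$. We write $Y\prec\alpha$, or $Y=O_\prec(\alpha)$, if for every $q\ge1$ and $\varepsilon>0$ there is $C$ such that
$$\|Y\|_q\le C\eta^{-C}n^\varepsilon\alpha,$$
uniformly in $n$, $z$ and all indices. Such bounds may be multiplied, added and averaged. A random norm on the right of $\prec$ stands for any deterministic quantity that dominates it in this sense. The symbols $O_1(\alpha)$ and $O_2(\alpha)$ denote the same bound for $q=1$ and $q=2$ only.

## 2. Application on independence test and estimation

### 2.1. Copulas satisfying Condition 1.1

**Proposition 2.1.** *Each of the following, with $K$ independent of $n$, implies Condition 1.1.*

*(a) For all bounded measurable $\varphi$, $\operatorname{Var}\varphi(X)\le K\sum_i\mathbb E\operatorname{Var}(\varphi(X)\mid X(j),\,j\ne i)$.*

*(b) There is a graph on the components, of maximal degree at most $K$, such that two disjoint sets of components with no edge between them are independent.*

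*(c) The components are independent given a vector $V\in\mathbb R^p$; each $\mathbb P(X(i)\le x\mid V)$ is a $K$-Lipschitz function of $V(i)$; and $\operatorname{Var}\varphi(V)\le K\,\mathbb E|\nabla\varphi(V)|^2$ for all locally Lipschitz $\varphi$.*

Case (b) includes finite moving averages of Cauchy variables. Case (c) includes $X=V+\epsilon$, where $V$ is uniformly log-concave and the noise $\epsilon$ has independent components with uniformly bounded densities. It also includes **every Gaussian copula whose correlation matrix $R_0$ has eigenvalues bounded away from $0$ and $\infty$**, as one sees by writing $R_0=(R_0-c_0I)+c_0I$. These cases contain five of the six alternatives simulated in [5].

*Proof.* (a) We use the moment iteration of [1]. Let $\varphi$ be centered, and let $D_i\varphi$ be its largest change when the $i$th argument is altered. Apply the hypothesis to $\psi=|\varphi|^{q/2}$. The $i$th term on the right equals $\mathbb E(\psi-\psi^i)_+^2$, where $\psi^i$ is obtained by conditionally resampling $X(i)$. Moreover $(\psi-\psi^i)_+\le\frac q2|\varphi|^{q/2-1}D_i\varphi$. Hölder's inequality gives
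$$\|\varphi\|_q^2\le\|\varphi\|_{q/2}^2+Kq^2\big\||D\varphi|\big\|_q^2.$$
Starting from $q=2$ and doubling, we get $\|\varphi\|_q\le C_q\||D\varphi|\|_q$.

For $\varphi=x^T\xi(t)$ we have $|D\varphi|\le|x|$. This proves the first bound, and Minkowski's inequality then gives $\||A\xi(t)|\|_q\le C_q\|A\|_F$. For the bilinear form,
$$D_i\varphi\le|(A\xi(t))_i|+|(A^T\xi(s))_i|+|A_{ii}|,$$
which proves the second bound. By the Efron–Stein inequality, the same proof applies to independent blocks of at most two components.

(b) Color the graph with $K^2+1$ colors so that vertices at distance at most two have different colors. The union of two color classes splits into independent blocks of size at most two. Decompose $x$ and $A$ according to the colors, and use the end of the proof of (a).

(c) Write $\xi(t)=m(t)+\zeta(t)$ with $m(t)=\mathbb E[\xi(t)\mid V]$. The iteration above, with $\nabla$ in place of $D$, gives both bounds for $m$. Given $V$, both bounds hold for $\zeta$ by independence. The mixed terms satisfy
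$$\|\zeta(s)^TAm(t)\|_q\le C_q\||Am(t)|\|_q\le C_q'\|A\|_F.$$
Finally, $\mathbb E[\zeta(s)^TA\zeta(t)\mid V]=\sum_iA_{ii}c_i(V(i))$ with $3K$-Lipschitz functions $c_i$. Its gradient has norm at most $3K\|A\|_F$, so the iteration bounds its fluctuation as well. ∎

### 2.2. The power of spectral rank tests

The spectral tests in [5, 8, 18] compare $\operatorname{tr}M^k$ or $\log\det M$ with a deterministic critical value. The following gives their power against every alternative satisfying Condition 1.1. Let $\mathcal N$ be the standard normal distribution function.

**Corollary 2.2.** *Assume Condition 1.1. Let $f(x)=x^k$ with $k\ge2$, or let $f=\log$ and $\liminf x_->0$. Then $\liminf\sigma(f,f)>0$, and uniformly in $t\in\mathbb R$,*
$$\mathbb P\big(\operatorname{tr}f(M)\le t\big)=\mathcal N\Big(\frac{t-\int f\,d\nu-\mu(f)}{\sigma(f,f)^{1/2}}\Big)+o(1).$$

*Proof.* Only the lower bound on $\sigma$ needs proof. Write
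$$\mathfrak v=n^{-1}\mathbb E\ell_z\ell_w+(a^2+\chi/2)+\sum_{j\ge3}2a^j/j.$$
A kernel of the form $\sum_ig_i(z)g_i(w)$ or $\mathbb Eg(z)g(w)$, with $g(\bar z)=\overline{g(z)}$, contributes nonnegatively to $\sigma(f,f)$. The first term and all powers of $a$ have this form. For $g(z)=b^2\operatorname{tr}\Pi Z_1\Pi Z_2$, expanding fourth moments into cumulants and using (3.2) gives
$$a^2+\chi/2=\frac1{2n^2}\mathbb Eg(z)g(w)+O(1/n)$$
on a large circle.

For $f=x^k$, the variance is $k^2$ times the coefficient of $(zw)^{-k}$ at infinity. There $a\sim n^{-1}\operatorname{tr}\Sigma^2/(zw)$ and $\chi\sim n^{-2}\sum\kappa_{ijkl}^2/(zw)^2$. Keep the term $j=k$ if $k\ge3$, and the middle term if $k=2$. In both cases
$$\sigma(f,f)\ge2k(n^{-1}\operatorname{tr}\Sigma^2)^k-o(1).$$

For $f=\log$, the kernels vanish at infinity, so the residue theorem gives
$$\mu(\log)=\mathfrak m(0),\qquad\sigma(\log,\log)=\mathfrak v(0,0).\tag{2.1}$$
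By the proof of Lemma 3.1, $0<b(0)\le1$ and $\Pi(0)\ge\|\theta\Omega+\Sigma\|^{-1}$. Hence $\chi(0,0)\ge0$, and $1-b(0)$ is bounded below. Therefore $\mathfrak v(0,0)\ge a(0,0)^2\ge(1-b(0))^4/y^2$. ∎

### 2.3. A confidence interval for $\log\det\rho$

Let $M=\hat\rho$ and $c<1$, and suppose that $\lambda_{\min}(\rho)$ is bounded away from zero. Write $\hat\rho^I$ for the Spearman matrix of a subsample $I$, and put
$$T(I)=\log\det\hat\rho^I-\big(p-|I|+\tfrac32\big)\log(1-p/|I|)+p,\qquad T=T(\{1,\dots,n\}).$$
At $z=0$ we have $b=1-y$ and $b\Pi=\rho^{-1}$. By (5.1),
$$\int\log x\,d\nu=\log\det\rho+(p-n)\log(1-y)-p.$$
Theorem 1.2 and (2.1) now show that the variables $T(I)-\log\det\rho$, for $\liminf|I|/n>c$, are jointly asymptotically Gaussian. Their means are $B(1/|I|)$ and their covariances are $V(|I\cap I'|/(|I||I'|))$, where
$$B(\lambda)=\beta\lambda-\tfrac14\chi_0\lambda^2,\qquad V(\lambda)=V_0(\lambda)+(v-2p)\lambda+\tfrac12\chi_0\lambda^2.$$
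Here $V_0(\lambda)=-2\log(1-p\lambda)$ and
$$\chi_0=\mathcal K(\rho^{-1},\rho^{-1},\rho^{-1},\rho^{-1}),\qquad v=\operatorname{Var}\big(u^T\rho^{-1}u+\operatorname{tr}\rho^{-1}\Psi(U)\big),$$
$$\beta=\operatorname{tr}\rho^{-1}\Omega-\tfrac12\kappa(\rho^{-1},\rho^{-1})-\mathbb E\,u^T\rho^{-1}\Psi(U)\rho^{-1}u-\tfrac12\mathbb E\operatorname{tr}(\rho^{-1}\Psi(U))^2.$$
Under independence $\beta=2p$, $v=0$ and $\chi_0=O(p)$, which recovers the log-determinant formula of [8].

In general $\beta$, $v$ and $\chi_0$ are unknown. However, $B$ and $V-V_0$ are quadratic polynomials vanishing at zero, so they can be recovered by extrapolation in the subsample size, in the spirit of [6]. Different resampling schemes for covariance matrices appear in [10, 19].

Fix $c<c_1<c_2<1$. Put $m_0=n$, $m_i=\lfloor c_in\rfloor$ and $w_i=\prod_{j\in\{0,1,2\}\setminus\{i\}}m_i/(m_i-m_j)$. For $i=1,2$, draw $L_n\to\infty$ independent uniform subsets $I$ of size $m_i$. Let $\hat d_i$ be the median of the values $T(I)-T$, and let $\hat s_i$ be their interquartile range divided by that of $N(0,1)$. Define
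$$\hat B=-\sum_{i=1}^2w_i\hat d_i,\qquad \hat V=V_0(1/n)-\sum_{i=1}^2w_i\big\{\hat s_i^2-V_0(1/m_i)+V_0(1/n)\big\}.$$

**Corollary 2.3.** *Under Condition 1.1 and the assumptions of this subsection,*
$$\hat V^{-1/2}\big(T-\hat B-\log\det\rho\big)\Longrightarrow N(0,1).$$

The resulting interval has bounded length, while $\log\det\rho$ is typically of order $n$.

*Proof.* Pass to a subsequence along which the bounded quantities $\beta/n$, $v/n$ and $\chi_0/n^2$ converge. Theorem 1.2(ii) holds for arbitrary deterministic subsets, so it applies conditionally on the random ones.

Two independent subsets of size $m_i$ satisfy $|I\cap I'|/m_i^2=(1+o_P(1))/n$. The overlap parameter of either subset with the full sample is exactly $1/n$. Hence $T(I)-T$ and $T(I')-T$ are asymptotically independent Gaussian variables. Their mean is $B(1/m_i)-B(1/n)$. Their variance is $V(1/m_i)-V(1/n)$, which is bounded below because $v,\chi_0\ge0$.

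By Chebyshev's inequality, the empirical distribution of the $L_n$ differences converges in probability to this Gaussian law. So $\hat d_i$ and $\hat s_i^2$ estimate its mean and variance consistently. For a quadratic $P$ with $P(0)=0$, Lagrange interpolation gives
$$P(1/n)=-\sum_{i=1}^2w_i\{P(1/m_i)-P(1/n)\}.$$
The weights are bounded. Thus $\hat B-B(1/n)\to0$ and $\hat V-V(1/n)\to0$ in probability. ∎

## 3. Preliminaries and tools

### 3.1. Concentration inequalities

Almost surely,
$$u(U)=-2\sqrt\gamma\int_0^1\xi(s\mathbf 1)\,ds,\qquad h(U,t)=-2\sqrt\gamma\,\xi(t)-u(U).$$
Let $v,v'\in\{u_k,h(U_k,t)\}$, and let $(t,x,A)$ be independent of $U_k$. Then $|v|\le C\sqrt n$, and Condition 1.1 gives
$$\|x^Tv\|_q\le C_q\big\||x|\big\|_q,\qquad\|Q_k\,v^TAv'\|_q\le C_q\big\|\|A\|_F\big\|_q.\tag{3.1}$$
In particular $\Sigma$, $\Omega(t)$ and $\Psi(t)$ have bounded norm, and $v^TAv'\prec\sqrt n\|A\|_F$.

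We have $\kappa(A,B)=\mathbb E[\operatorname{tr}AZ_1\operatorname{tr}BZ_1]-\operatorname{tr}A\Sigma(B+B^T)\Sigma$. So $\kappa$ has bounded norm as a $p^2\times p^2$ matrix. Since $\mathcal K(A_1,\dots,A_4)=\operatorname{tr}[\kappa(A_1\otimes A_2)\kappa(A_3\otimes A_4)^T]$, it follows that
$$|\kappa(A,B)|\le C\|A\|_F\|B\|_F,\qquad|\mathcal K(A_1,\dots,A_4)|\le C\|A_1\|_*\|A_2\|_*\|A_3\|\|A_4\|.\tag{3.2}$$
The form $\mathcal K$ is symmetric in its four arguments.

We use two standard consequences of the matrix inequalities in [22]. The matrix Chernoff bound gives, uniformly in $t$,
$$\|S\|\prec1,\qquad\Big\|\frac1n\sum_kh(U_k,t)h(U_k,t)^T\Big\|\prec1.\tag{3.3}$$
For independent centered matrices $A_l$ of dimensions $O(n)$ and $q\ge2$, symmetrization and the bound for Rademacher series give
$$\Big\|\big\|\textstyle\sum_lA_l\big\|\Big\|_q\le C_q\sqrt{\log n}\,\Big(\sum_l\big\|\|A_l\|\big\|_q^2\Big)^{1/2}.\tag{3.4}$$
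We also use the decoupling inequality [9]. For kernels $g_{kl}$ with values in a normed space, the $L^q$ norm of $\sum_{k\ne l}g_{kl}(U_k,U_l)$ is at most $8$ times that of $\sum_{k\ne l}g_{kl}(U_k,U_l')$, where $(U_l')$ is an independent copy of the sample.

Finally, for functions $Y,Y_k$ of the sample with $\mathbb E_kY_k=0$,
$$\operatorname{Var}Y\le\sum_k\|Q_kY\|_2^2,\qquad\Big\|\sum_kY_k\Big\|_2^2\le\sum_k\|Y_k\|_2^2+\sum_{k\ne m}\|Q_mY_k\|_2^2.\tag{3.5}$$
The first is the Efron–Stein inequality. The second follows from $\mathbb EY_k\overline{Y_m}=\mathbb E(Q_mY_k)\overline{(Q_kY_m)}$, which holds because the $Q_k$ are commuting orthogonal projections.

### 3.2. Resolvent identities

Every resolvent $G$ below is complex symmetric with $\operatorname{Im}G^{-1}\le-\eta$. Hence $\|G\|\le1/\eta$ and $\operatorname{Im}G\ge\eta GG^*$.

Suppose $T\ge0$ and $\operatorname{tr}T\le C$. By Cauchy–Schwarz, $x=\operatorname{tr}TG$ satisfies $|x|^2\le C\eta^{-1}\operatorname{Im}x$, and by Jensen's inequality so does $x=\mathbb E\operatorname{tr}TG$. Considering $|x|\le\frac12$ and $|x|>\frac12$ separately, we get
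$$|1+x|^{\pm1}\le C/\eta.\tag{3.6}$$

Let $G^{(k)}$ be obtained by deleting the summand $u_ku_k^T/n$ from $G^{-1}$, and put $b_k=(1+u_k^TG^{(k)}u_k/n)^{-1}$. Then
$$G=G^{(k)}-\frac{b_k}nG^{(k)}u_ku_k^TG^{(k)},\qquad Gu_k=b_kG^{(k)}u_k.\tag{3.7}$$
Thus $\|G-G^{(k)}\|_*\prec1$. If $(G^{(k)},x,D)$ is independent of $U_k$, then (3.1) gives
$$|(G-G^{(k)})x|\prec n^{-1/2}|x|,\qquad\operatorname{tr}D(G-G^{(k)})\prec n^{-1/2}\|D\|_F.\tag{3.8}$$

For $\operatorname{Im}A\le0$, put $L(A)=\operatorname{tr}\log(A-z)$ and $G=(A-z)^{-1}$. For real $v$ and $\operatorname{Im}(A+D)\le0$, differentiation along segments gives
$$L(A\pm vv^T)-L(A)=\log(1\pm v^TGv),\qquad|L(A+D)-L(A)-\operatorname{tr}GD|\le\eta^{-2}\|D\|_F^2.\tag{3.9}$$
We will expand $\log\zeta$ around $\zeta'$ only when both numbers lie in the same half-plane and $|\zeta|^{\pm1},|\zeta'|^{\pm1}\prec1$. The Taylor remainder of order $j$ is then $O_\prec(1)|\zeta-\zeta'|^j$. To see this, treat $|\zeta-\zeta'|\le|\zeta'|/2$ and its complement separately.

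### 3.3. The deterministic equivalent

**Lemma 3.1.** *Let $\alpha(z)=a(z,\bar z)$. Then $|a(z,w)|^2\le\alpha(z)\alpha(w)$ and $1-\alpha(z)\ge\eta^2/C$. The solution of (1.1) extends holomorphically across $\mathbb R\setminus[x_-,x_+]$, and there $b>0$ and $\alpha<1$.*

*Proof.* Put $A(z)=b\Sigma^{1/2}\Pi\Sigma^{1/2}$. Then $a(z,w)=\lambda\operatorname{tr}A(z)A(w)$, and the first claim is Cauchy–Schwarz. It also holds for two subsamples, because $\lambda\le(|I||I'|)^{-1/2}$.

Let $\varrho=n^{-1}\operatorname{tr}\Sigma\Pi\Pi^*$. Taking imaginary parts in (1.1) gives
$$\operatorname{Im}\delta=\eta\varrho+\alpha\operatorname{Im}\delta,\qquad \operatorname{Im}\delta\le(\eta+|b|\|\Sigma\|)\varrho.$$
Together with (3.6), this proves the second claim.

For real $z=x$, equation (1.1) reads $b+n^{-1}\operatorname{tr}A=1$, and $\alpha=n^{-1}\operatorname{tr}A^2$. There are three cases.

- If $x>x_+$ and $b\in[1,1+\sqrt y]$, then $x-\theta\Omega-b\Sigma>\sqrt y\,b\Sigma$. So $-y^{-1/2}<A\le0$.
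- If $x<x_-$, $y<1$ and $b\in[1-\sqrt y,1]$, then $\theta\Omega+b\Sigma-x>\sqrt y\,b\Sigma$. So $0\le A<y^{-1/2}$.
- If $x<x_-$, $y\ge1$ and $b\in[0,1]$, then $0\le A<1$.

In each case the intermediate value theorem gives a root $b>0$ in the stated interval. At this root $\alpha<1$; in the third case use $\alpha\le n^{-1}\operatorname{tr}A=1-b$.

The implicit function theorem gives a local holomorphic solution with $\delta'(x)=n^{-1}\operatorname{tr}\Sigma\Pi^2/(1-\alpha)>0$. It has positive imaginary part just above the real axis. By uniqueness, it is the solution of (1.1). ∎

We interpolate between $\Pi$ and the resolvent of $M_0$ by
$$A_j=\theta\Omega+\frac1n\sum_{k\le j}u_ku_k^T+\Big(1-\frac jn\Big)b\Sigma,\qquad W_j=(A_j-z)^{-1}.\tag{3.10}$$
Note that $\operatorname{Im}b\le0$, $W_0=\Pi$ and $A_n=M_0$.

**Lemma 3.2.** *Uniformly in $j$ and in deterministic matrices $D$,*
$$\operatorname{tr}D(W_j-\Pi)\prec n^{-1/2}\|D\|_F.$$
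*The same holds after deleting a bounded number of observations. For all these resolvents, $b_k=b+O_\prec(n^{-1/2})$.*

*Proof.* Write $W=W_j$ with $j\ge1$, and put $t=j/n$. By (3.1), $b_k$ differs by $O_\prec(n^{-1/2})$ from $(1+n^{-1}\operatorname{tr}\Sigma W^{(k)})^{-1}$, which is independent of $U_k$. Hence (3.7) and (3.1) give $Q_k\operatorname{tr}DW\prec\|D\|_F/n$. By Burkholder's inequality,
$$\operatorname{tr}D(W-\mathbb EW)\prec n^{-1/2}\|D\|_F.$$

Put $\tilde\delta=n^{-1}\mathbb E\operatorname{tr}\Sigma W$, $\tilde b=(1+\tilde\delta)^{-1}$ and $\tilde\Pi=(\Pi^{-1}+t(\tilde b-b)\Sigma)^{-1}$. The variable $x=u_1^TW^{(1)}u_1/n-\tilde\delta$ satisfies $x\prec n^{-1/2}$ and $\mathbb E_1x\prec1/n$. Since $b_1-\tilde b=-\tilde b^2x+\tilde b^2b_1x^2$, the same two bounds hold for $b_1-\tilde b$. The resolvent identity, (3.1) and (3.8) now yield
$$\mathbb E\operatorname{tr}D(W-\tilde\Pi)=-t\,\mathbb E\big[b_1u_1^T\tilde\Pi DW^{(1)}u_1-\tilde b\operatorname{tr}\Sigma\tilde\Pi DW\big]\prec n^{-1/2}\|D\|_F.$$
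In particular $\epsilon:=\tilde\delta-n^{-1}\operatorname{tr}\Sigma\tilde\Pi\prec1/n$. Subtracting (1.1), we get
$$(\tilde\delta-\delta)\big(1-t\tilde bb\,n^{-1}\operatorname{tr}\Sigma\tilde\Pi\Sigma\Pi\big)=\epsilon.\tag{3.11}$$

Let $\tilde\alpha=t|\tilde b|^2n^{-1}\operatorname{tr}\Sigma\tilde\Pi\Sigma\tilde\Pi^*$. The imaginary part of the definition of $\epsilon$ gives $\tilde\alpha\le1+|\epsilon|/\operatorname{Im}\tilde\delta$. Moreover,
$$\operatorname{Im}\tilde\delta\ge\frac{\eta\operatorname{tr}\Sigma}{n\,\mathbb E\|W^{-1}\|^2},$$
so $1/\operatorname{Im}\tilde\delta\prec1$ by (3.3). The term subtracted from $1$ in (3.11) therefore has modulus at most $\sqrt{\alpha\tilde\alpha}\le\sqrt\alpha+O_\prec(1/n)$.

Since $\tilde\delta-\delta\prec1$, Lemma 3.1 gives $\tilde\delta-\delta\prec1/n$. Thus $\|\tilde\Pi-\Pi\|_F\prec n^{-1/2}$, which proves the first claim. The others follow from (3.8) and (3.1). ∎

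## 4. The effect of ranking

This section proves our main technical result.

**Proposition 4.1.** *Under Condition 1.1,*
$$L(M)=L(M_0)+\frac1n\sum_{k=1}^n\operatorname{tr}\Pi J_z(U_k)+\mathfrak m_1(z)+O_1(n^{-1/2}).$$

### 4.1. Decomposition of the rank matrices

Put $h_{kl}=h(U_k,U_l)$ and
$$\bar u=\frac1n\sum_ku_k,\qquad e_k=\frac1n\sum_lh_{kl},\qquad R=\frac1n\sum_ke_ke_k^T,$$
$$\Delta=\frac1{n^2}\sum_{k\ne l}\big\{u_kh_{kl}^T+h_{kl}u_k^T+\theta(h_{kl}h_{kl}^T-\Omega)\big\}.$$
We have $\sqrt\gamma\,s_{kl}=u_k-u_l+h_{kl}$, $\sum_ke_k=0$ and $2r_k-(n+1)\mathbf 1=\sum_ls_{kl}$. Expanding the definitions gives the exact identities
$$\hat\rho=\frac{n^2}{n^2-1}(S-\bar u\bar u^T+\Delta+R),\qquad\hat\tau=\theta\Omega+\frac n{n-1}(S-\bar u\bar u^T+\Delta).\tag{4.1}$$

We may also write $\Delta=n^{-1}\sum_lN_l$ with $N_l=n^{-1}\sum_{k\ne l}g(U_k,U_l)$, where, for $h=h(x,t)$,
$$g(x,t)=u(x)h^T+hu(x)^T+\theta\big(hh^T-\Omega(x)+\Omega(t)-\Omega\big).$$
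The added terms cancel in the double sum. They ensure that $\mathbb Eg(x,U)=0$, so that $\mathbb E_lN_l=0$.

**Lemma 4.2.** *We have $\|\Delta\|\prec n^{-1/2}$, $\|R\|\prec1/n$ and $|e_k|+|\bar u|\prec1$.*

*Proof.* Decouple the double sum of $g$, and condition on the first sample. The decoupled $N_l$ are then independent and centered, and $\|N_l\|\prec1$ by (3.3). So (3.4) gives the bound on $\Delta$.

Apply the same argument to the $p\times n$ matrix $(e_1,\dots,e_n)$. After decoupling, it is the average over $l$ of the matrices with columns $h(U_k,U_l')\mathbf 1\{k\ne l\}$. These have norm $O_\prec(\sqrt n)$, so $\|(e_1,\dots,e_n)\|\prec1$. This bounds $R$ and $e_k$. Lastly, $|\bar u|^2\le\|S\|$. ∎

For $s\in[0,1]$, let $M_s=M_0+s\Delta$ and $G_s=(M_s-z)^{-1}$. The main task is to evaluate
$$\Lambda=L(M_1)-L(M_0)-\frac1n\sum_k\operatorname{tr}\Pi J_z(U_k).$$

### 4.2. Removing one observation

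For the rest of Section 4, write
$$t=U_n,\qquad u=u_n,\qquad e=e_n,\qquad h_k=h(U_k,t),\qquad J=J_z(t),$$
$$P=\frac1n\sum_{k<n}(u_kh_k^T+h_ku_k^T),\qquad H=\frac1n\sum_{k<n}h_kh_k^T.$$
Then $e=-n^{-1}\sum_{k<n}h_k$ and $\|P\|+\|H\|\prec1$. Applying (3.4) to the matrices $\Omega(U_k)-\Omega$, we find that, in operator norm,
$$N:=N_n=P+\theta(H+\Omega(t)-2\Omega)+O_\prec(n^{-1/2}).\tag{4.2}$$

Collecting all terms of $M_s$ that involve $U_n$ gives
$$M_s=M_s^-+\frac{uu^T}n+sD,\qquad D=\frac{ue^T+eu^T+\tilde N}n,\qquad\tilde N=P+2\theta\Big(H-\frac{n-1}n\Omega\Big),\tag{4.3}$$
where $M_s^-$ is independent of $t$. Note that $\|D\|_F\prec n^{-1/2}$. Define
$$G_s^-=(M_s^--z)^{-1},\qquad G_s^+=(M_s^-+uu^T/n-z)^{-1},\qquad G=G_0^-.$$
Lemma 3.2 applies to $G$, and $\|G_s^--G\|\prec n^{-1/2}$ by Lemma 4.2.

Because $h$ is antisymmetric, (3.1) can be applied to $h_k$ in the variable $t$ as well as in $U_k$. Applying it in $t$ shows that, for any $A$ determined by $U_1,\dots,U_{n-1}$,
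$$|h_k^TAu_k|+|Q_n\operatorname{tr}A\tilde N|+|\operatorname{tr}A\Psi(t)|+|\operatorname{tr}A(\Omega(t)-\Omega)|\prec\sqrt n\,\|A\|.\tag{4.4}$$
For the last two terms, first write $\Psi(t)$ and $\Omega(t)$ as averages over an independent copy of $U$. The bound (4.4) gains a factor $\sqrt n$ over the trivial one, even when $A$ depends on $U_k$.

By (3.7), (4.4) and Lemma 3.2,
$$Gh_k=G^{(k)}h_k-\epsilon_kG^{(k)}u_k,\qquad\epsilon_k=\frac{b_k}nu_k^TG^{(k)}h_k\prec n^{-1/2},\tag{4.5}$$
$$\frac1nu_k^TG^{(k)}u_k=\delta+O_\prec(n^{-1/2}),\qquad\frac1nh_k^TG^{(k)}h_k=\omega+O_\prec(n^{-1/2}).\tag{4.6}$$

**Lemma 4.3.** *The following estimates hold.*

*(i) $\operatorname{tr}G\tilde N=\operatorname{tr}\Pi J+O_2(1)$.*

*(ii) $e^TGu=O_2(1)$.*

*(iii) $e^TGe=\omega+O_2(n^{-1/2})$.*

*(iv) $\bar u^TG_0\bar u=1-b+O_2(n^{-1/2})$.*

*Proof.* (i) By (3.7), (4.4), (4.5) and $b_k-b\prec n^{-1/2}$,
$$\operatorname{tr}G\tilde N=\frac1n\sum_{k<n}\big(\operatorname{tr}G^{(k)}J+Y_k\big)+O_\prec(1),$$
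where
$$Y_k=Q_k\big(2b\,h_k^TG^{(k)}u_k+2\theta\,h_k^TG^{(k)}h_k\big).$$
Lemma 3.2, applied given $t$, shows that $\operatorname{tr}G^{(k)}J=\operatorname{tr}\Pi J+O_\prec(1)$. By (3.1), $Y_k\prec\sqrt n$. Deleting a further observation $m<n$ changes $G^{(k)}$ by a matrix that is independent of $U_k$ and has Frobenius norm $O_\prec(1)$. Hence $Q_mY_k\prec1$, and (3.5) gives $n^{-1}\sum_kY_k=O_2(1)$.

(ii) By (4.5), $e^TGu=-n^{-1}\sum_kY_k+O_\prec(1)$, where now $Y_k=h_k^TG^{(k)}u\prec\sqrt n$. By (3.8), deleting observation $m$ changes $G^{(k)}u$ by a vector of norm $O_\prec(1)$. So $Q_mY_k\prec1$, and (3.5) applies again.

(iii) The vector $e^{(k)}=e+h_k/n$ is independent of $U_k$ and has norm $O_\prec(1)$. By (4.5) and (4.6),
$$h_k^TGe=Y_k-\omega+O_\prec(n^{-1/2}),\qquad Y_k=h_k^TG^{(k)}e^{(k)}\prec1.$$
Deleting observation $m$, first from $e^{(k)}$ and then from $G^{(k)}$, changes $G^{(k)}e^{(k)}$ by $O_\prec(n^{-1/2})$ in norm. Thus $Q_mY_k\prec n^{-1/2}$, and (3.5) gives $n^{-1}\sum_kY_k=O_2(n^{-1/2})$. Now average over $k$.

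(iv) With $\bar u^{(k)}=\bar u-u_k/n$, we have
$$u_k^TG_0\bar u=1-b_k+b_ku_k^TG_0^{(k)}\bar u^{(k)}.$$
Replace $b_k$ by $b$ and argue as in (iii). ∎

### 4.3. The fluctuation of $\Lambda$

**Lemma 4.4.** *We have $\Lambda-\mathbb E\Lambda=O_2(n^{-1/2})$.*

*Proof.* By (3.5) and symmetry, it suffices to show that $Q_n\Lambda=O_2(1/n)$. Put $\zeta_s=1+u^TG_s^-u/n$. By (4.3) and (3.9),
$$L(M_1)-L(M_0)=L(M_1^-)-L(M_0^-)+\log\zeta_1-\log\zeta_0+\operatorname{tr}G_1^+D+O_\prec(1/n).$$

The matrix $A=G_1^--G$ is independent of $t$, with $\|A\|\prec n^{-1/2}$ and $\|A\|_F\prec1$. Therefore
$$\zeta_1-\zeta_0=\frac1n\operatorname{tr}\Sigma A+O_\prec(1/n)\prec n^{-1/2}.$$
Since $1/\zeta_0=b+O_\prec(n^{-1/2})$, it follows that
$$\log\zeta_1-\log\zeta_0=\frac bn\operatorname{tr}\Sigma A+O_\prec(1/n).$$
The main term here is annihilated by $Q_n$, and so is $L(M_1^-)-L(M_0^-)$.

Next, (3.7) gives
$$\operatorname{tr}G_1^+D=\frac2{n\zeta_1}e^T(G+A)u+\frac1n\operatorname{tr}G\tilde N+\frac1n\operatorname{tr}A\tilde N+O_\prec(1/n).$$
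The first term is $O_2(1/n)$, by (3.6), Lemma 4.3(ii) and $e^TAu\prec1$. The second is $n^{-1}\operatorname{tr}\Pi J+O_2(1/n)$, which cancels the summand $k=n$ in $\Lambda$. For the third, (4.4) gives $Q_n\operatorname{tr}A\tilde N\prec1$. ∎

### 4.4. The expectation of $\Lambda$

We first evaluate $N$ and $\tilde N$ between two resolvents.

**Lemma 4.5.** *Let $x,x'$ be functions of $t$ with $|x|+|x'|\prec1$. For $V=N$ and for $V=\tilde N$,*
$$\mathbb E\,x^TGVGx'=\mathbb E\,x^T\Pi J\Pi x'+O_\prec(n^{-1/2}).$$

*Proof.* In this proof, $\approx$ means equality up to $O_\prec(n^{-1/2})$. By (3.1), (3.7) and (4.5),
$$x^TGu_k\approx b\,x^TG^{(k)}u_k\prec1,\qquad x^TGh_k\approx x^TG^{(k)}h_k\prec1,$$
and likewise for $x'$. Multiply these relations, apply $\mathbb E_k$, and restore observation $k$ by (3.8). This gives
$$\mathbb E\,x^TGPGx'\approx b\,\mathbb E\,x^TG\Psi(t)Gx',\qquad\mathbb E\,x^TGHGx'\approx\mathbb E\,x^TG\Omega(t)Gx'.$$
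By (4.2) and (4.3), both choices of $V$ may therefore be replaced by $J$.

We now use $G-\Pi=\Pi\big(b\Sigma-n^{-1}\sum_{k<n}u_ku_k^T\big)G$. Since $\operatorname{tr}(JG^{(k)}\Sigma G^{(k)})\prec\sqrt n$ by (4.4), the bound (3.1) gives $u_k^TG^{(k)}JG^{(k)}u_k\prec\sqrt n$. Hence (3.7) yields
$$u_k^TGJGx'\approx b\,u_k^TG^{(k)}JG^{(k)}x'.$$
Multiply by $x^T\Pi u_k\prec1$ and take expectations:
$$\mathbb E\,x^T\Pi u_ku_k^TGJGx'\approx b\,\mathbb E\,x^T\Pi\Sigma G^{(k)}JG^{(k)}x'\approx b\,\mathbb E\,x^T\Pi\Sigma GJGx'.$$
Thus $\mathbb E\,x^T(G-\Pi)JGx'\approx0$. Finally, $x^T\Pi J(G-\Pi)x'\approx0$ by Lemma 3.2, applied given $t$. ∎

**Lemma 4.6.** *We have*
$$\mathbb E\Lambda=-\frac bn\mathbb E\,u^T\Pi J\Pi u-\frac1{2n}\mathbb E\operatorname{tr}(\Pi J)^2-(1-b)\omega-\theta^2\omega^2+O_\prec(n^{-1/2}).$$

*Proof.* We have $\mathbb EJ=0$ and $\mathbb E_nN=0$. By exchangeability,
$$\mathbb E\Lambda=\int_0^1\mathbb E\operatorname{tr}G_s\Delta\,ds=\int_0^1\mathbb E\operatorname{tr}(G_s-G_s^-)N\,ds.$$

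In (4.3), the matrix $(ue^T+eu^T)/n$ has nuclear norm $O_\prec(n^{-1/2})$. Expand the resolvent to first order in $\tilde N/n$, and use (3.7) for $uu^T/n$. Then replace $G_s^-$ by $G$ and $1/\zeta_s$ by $b$. This gives, in nuclear norm,
$$G_s-G_s^-=-\frac bnGuu^TG-\frac snG\tilde NG+O_\prec(n^{-1/2}).$$
Consequently,
$$\mathbb E\Lambda=-\frac bn\mathbb E\,u^TGNGu-\frac1{2n}\mathbb E\operatorname{tr}G\tilde NGN+O_\prec(n^{-1/2}).\tag{4.7}$$
The first term is evaluated by Lemma 4.5 with $x=x'=u/\sqrt n$.

In the second term, the same observation can occur in both $N$ and $\tilde N$. Write
$$\tilde N=\tilde N^{(k)}+\frac1n\big(u_kh_k^T+h_ku_k^T+2\theta h_kh_k^T\big),$$
where $\tilde N^{(k)}$ is independent of $U_k$. By (3.7) and (4.4)–(4.6),
$$\frac2nh_k^TG\tilde NGu_k=\frac{2b}nh_k^TG^{(k)}\tilde N^{(k)}G^{(k)}u_k+2b\delta\omega+O_\prec(n^{-1/2}),$$
$$\frac1nh_k^TG\tilde NGh_k=\frac1nh_k^TG^{(k)}\tilde N^{(k)}G^{(k)}h_k+2\theta\omega^2+O_\prec(n^{-1/2}).$$
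Apply $\mathbb E_k$ and average over $k$. Restoring observation $k$ in the resulting normalized traces costs $O_\prec(1/n)$. Using (4.2) and $b\delta=1-b$, we obtain
$$\frac1n\mathbb E\operatorname{tr}G\tilde NGN=\frac1n\mathbb E\operatorname{tr}G\tilde NGJ+2(1-b)\omega+2\theta^2\omega^2+O_\prec(n^{-1/2}).$$
Apply Lemma 4.5 with $x$ running over the coordinate vectors and $x'=Jx$. The first term on the right becomes $n^{-1}\mathbb E\operatorname{tr}(\Pi J)^2+O_\prec(n^{-1/2})$. Substitution into (4.7) completes the proof. ∎

### 4.5. Proof of Proposition 4.1

Let $R_*=R$ for Spearman's matrix and $R_*=S/n$ for Kendall's. In both cases $\|R_*\|\prec1/n$. By (4.1) and Lemma 4.2,
$$M=M_1-\bar u\bar u^T+R_*+O_\prec(n^{-1/2})$$
in nuclear norm. The resolvent of $M_1-\bar u\bar u^T$ differs from $G_1$ by a rank one matrix, and $\|G_1-G_0\|\prec n^{-1/2}$. So (3.9) gives
$$L(M)=L(M_1)+\log(1-\bar u^TG_1\bar u)+\operatorname{tr}G_0R_*+O_\prec(n^{-1/2}).$$

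The argument of the logarithm lies in the same half-plane as $b$. Its reciprocal is $1+\bar u^T(M_1-\bar u\bar u^T-z)^{-1}\bar u\prec1$. By Lemma 4.3(iv), the logarithm equals $\log b+O_1(n^{-1/2})$.

For Kendall's matrix,
$$\operatorname{tr}G_0R_*=\frac1n\sum_k(1-b_k)=1-b+O_\prec(n^{-1/2}).$$
For Spearman's matrix, $\operatorname{tr}G_0R_*$ is an average of $n$ variables, each distributed as
$$e^TG_0e=e^TGe-\frac{(e^TGu)^2}{n\zeta_0}=\omega+O_1(n^{-1/2}).$$
Here we used Lemma 4.3(ii) and (iii). Adding these contributions to those of Lemmas 4.4 and 4.6 gives exactly (1.4). ∎

## 5. A martingale representation

Define
$$\Phi(z)=L(\theta\Omega+b\Sigma)-n\log b-n(1-b).$$
By (1.1), the right side is stationary in $b$, so $\Phi'=-\operatorname{tr}\Pi$. Comparing at infinity, we find
$$\Phi(z)=\int\log(x-z)\,d\nu(x).\tag{5.1}$$
With $W_j$ from (3.10), put
$$Y_j(z)=\frac1n\big\{b\operatorname{tr}W_{j-1}Z_j+\operatorname{tr}\Pi J_z(U_j)\big\},$$
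$$\hat{\mathfrak m}_0(z)=-\frac{b^2}{2n^2}\sum_{j=1}^n\big\{\operatorname{tr}(\Sigma W_{j-1})^2+\kappa(W_{j-1},W_{j-1})\big\}.$$
The $Y_j(z)$ are martingale differences for $(\mathcal F_j)$.

**Proposition 5.1.** *We have*
$$L(M)-\Phi(z)=\sum_{j=1}^nY_j(z)+\hat{\mathfrak m}_0(z)+\mathfrak m_1(z)+O_1(n^{-1/2}).$$

*Proof.* The matrix $\hat W_j=W_j^{(j)}=(W_{j-1}^{-1}-b\Sigma/n)^{-1}$ is $\mathcal F_{j-1}$-measurable. Put
$$q_j=\frac1n\operatorname{tr}\hat W_jZ_j\prec n^{-1/2},\qquad d_j=\frac1n\operatorname{tr}\Sigma(\hat W_j-\Pi)\prec\frac1n.$$
Expand both $L(A_j)$ and $L(A_{j-1})$ around $A_{j-1}-b\Sigma/n$. This gives
$$L(A_j)-L(A_{j-1})=\log(1+\delta+d_j+q_j)-b(\delta+d_j)+\frac{b^2}{2n^2}\operatorname{tr}(\Sigma\hat W_j)^2+O_\prec(n^{-2}).$$
When the logarithm is expanded around $1+\delta=1/b$, the terms linear in $d_j$ cancel. The right side becomes
$$-\log b-(1-b)+bq_j-\frac{b^2}2q_j^2+\frac{b^2}{2n^2}\operatorname{tr}(\Sigma\hat W_j)^2+O_\prec(n^{-3/2}).$$

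Sum over $j$. By orthogonality of martingale differences, at a total cost of $O_2(n^{-1/2})$ we may replace each $q_j^2$ by
$$\mathbb E_jq_j^2=n^{-2}\big\{2\operatorname{tr}(\Sigma\hat W_j)^2+\kappa(\hat W_j,\hat W_j)\big\}.$$
Since $\|\hat W_j-W_{j-1}\|\prec1/n$, replacing $\hat W_j$ by $W_{j-1}$ costs $O_\prec(n^{-3/2})$ per term. This evaluates $L(M_0)-\Phi$, and Proposition 4.1 finishes the proof. ∎

## 6. Mean and covariance functions

### 6.1. Products of two resolvents

We work directly with two subsamples $I,I'$ and fixed nonreal points $z,w$. Unprimed quantities belong to $(I,z)$ and primed ones to $(I',w)$. To use one filtration for both, write
$$W_j=\Big(\Pi^{-1}+\frac1{|I|}\sum_{k\in I,\,k\le j}(u_ku_k^T-b\Sigma)\Big)^{-1},$$
and define $W_j'$ similarly. Up to relabeling, this is (3.10) for the subsample. The variables $Y_j$ are normalized by $|I|$, and are set to zero for $j\notin I$.

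Let $n_*=|I\cap I'|$. If $n_*=0$, the two martingales have no common increments and $\mathfrak v=0$. So assume $n_*\ge1$. Let $\sum^*_{k\le j}$ denote summation over $k\in I\cap I'$ with $k\le j$, and put $t_j=n_*^{-1}\sum^*_{k\le j}1$.

**Lemma 6.1.** *Uniformly in $j$, with errors tending to zero in $L^1$,*
$$\lambda bb'\operatorname{tr}\Sigma W_j\Sigma W_j'=\frac a{1-t_ja}+o(1),$$
$$\lambda bb'\big\{\kappa(W_j,W_j')-\kappa(\Pi,\Pi')\big\}=t_j\chi+o(1).$$

*Proof.* Put $dW_k=W_k-W_{k-1}$ and $v_k=W_{k-1}u_k$. For $k\in I$, (3.7) gives, in nuclear norm,
$$dW_k=-\frac b{|I|}W_{k-1}Z_kW_{k-1}-\frac{b_k-b}{|I|}v_kv_k^T+O_\prec(1/n).$$
Hence, for every $\mathcal F_{k-1}$-measurable matrix $T$,
$$\|dW_k\|_*\prec1,\qquad\operatorname{tr}T\,dW_k\prec\frac{\|T\|_F}n,\qquad\Big\|dW_k+\frac b{|I|}v_kv_k^T\Big\|_F\prec n^{-1/2}.\tag{6.1}$$

Let $\Gamma$ be a deterministic bilinear form with $|\Gamma(A,B)|\le C\|A\|_F\|B\|_F$. Write $\Gamma(W_j,W_j')$ as a telescoping sum. By (6.1), each term containing a single increment is $O_\prec(n^{-1/2})$. Terms with two increments occur only for $k\in I\cap I'$. Therefore
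$$\Gamma(W_j,W_j')=\Gamma(\Pi,\Pi')+\frac{\lambda bb'}{n_*}\sum\nolimits^*_{k\le j}\Gamma(v_kv_k^T,v_k'v_k'^T)+O_\prec(\sqrt n).\tag{6.2}$$

First take $\Gamma(A,B)=\operatorname{tr}\Sigma A\Sigma B$, and put $x_j=\lambda bb'\Gamma(W_j,W_j')$. The summand in (6.2) is $(v_k^T\Sigma v_k')^2$. By (3.1),
$$v_k^T\Sigma v_k'=\Gamma(W_{k-1},W_{k-1}')+O_\prec(\sqrt n).$$
Thus
$$x_j=a+\frac1{n_*}\sum\nolimits^*_{k\le j}x_{k-1}^2+O_\prec(n^{-1/2}).$$
By Lemma 3.1, $|a|$ stays away from $1$. The numbers $a/(1-t_ja)$ then satisfy the same recursion with error $O(|a|^3/n_*)$. This error is $O(1/n)$, since $|a|\le Cn_*/n$. Both sequences are bounded by constants, so the discrete Gronwall inequality in $L^1$ proves the first claim.

Now take $\Gamma=\kappa$. Each summand in (6.2) is $O_\prec(n^2)$. Replacing the summands by their conditional means changes (6.2) by a martingale of size $O_\prec(\sqrt n)$. Expanding fourth moments into cumulants and using (3.2), we get
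$$\mathbb E_k\,\kappa(v_kv_k^T,v_k'v_k'^T)=\mathcal K(W_{k-1},W_{k-1},W_{k-1}',W_{k-1}')+O(n).$$

Telescope $\mathcal K$ as well. By (3.2) and (6.1), a term with at least two increments is $O_\prec(1)$. A term with one increment has the form $\operatorname{tr}T\,dW_i$ or $\operatorname{tr}T\,dW_i'$, where $T$ is predictable and $\|T\|\le Cn$. Such a term is $O_\prec(\sqrt n)$. Hence
$$\mathcal K(W_k,W_k,W_k',W_k')=\mathcal K(\Pi,\Pi,\Pi',\Pi')+O_\prec(n^{3/2}).$$
Substituting this into (6.2) proves the second claim. ∎

### 6.2. Mean function

Apply Lemma 6.1 with $I=I'$ and $w=z$. Since $\int_0^1a(1-ta)^{-1}dt=-\log(1-a)$, Riemann summation gives
$$\hat{\mathfrak m}_0(z)-\mathfrak m_0(z)\to0\quad\text{in }L^1.\tag{6.3}$$

### 6.3. Covariance function

For symmetric $A,B$ we have
$$\mathbb E[\operatorname{tr}AZ_1\operatorname{tr}BZ_1]=2\operatorname{tr}\Sigma A\Sigma B+\kappa(A,B).$$
By (3.1) and the proof of (4.4), the matrix $D'=\mathbb E[Z_1\operatorname{tr}\Pi'J_w(U_1)]$ satisfies $\|D'\|_F\le C\sqrt n$. Lemma 3.2 therefore gives $\operatorname{tr}D'(W_{j-1}-\Pi)\prec1$. The same holds with primed and unprimed quantities exchanged. For $j\in I\cap I'$, it follows that
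$$\begin{aligned}\mathbb E_jY_jY_j'=\frac\lambda{n_*}\Big[\mathbb E\ell_z\ell_w&+2bb'\operatorname{tr}\big(\Sigma W_{j-1}\Sigma W_{j-1}'-\Sigma\Pi\Sigma\Pi'\big)\\&+bb'\big\{\kappa(W_{j-1},W_{j-1}')-\kappa(\Pi,\Pi')\big\}+O_\prec(1)\Big].\end{aligned}$$

Sum over $j$ and apply Lemma 6.1. The Riemann sum error is $O((|a|+|\chi|)/n_*)=O(1/n)$. We obtain, in $L^1$,
$$\sum_j\mathbb E_jY_jY_j'=\lambda\mathbb E\ell_z\ell_w+\int_0^1\Big(\frac{2a}{1-ta}-2a+t\chi\Big)dt+o(1)=\mathfrak v(z,w)+o(1).\tag{6.4}$$

### 6.4. Proof of Theorem 1.2

First let $f\in C_c^\infty(\mathbb R)$. Choose a compactly supported almost analytic extension $\tilde f$ with $\tilde f(\bar z)=\overline{\tilde f(z)}$. Then $|\partial\bar\partial\tilde f(z)|\le C_k|\operatorname{Im}z|^k$ for every $k$. If $g$ is holomorphic off $\mathbb R$ and grows at most polynomially in $1/|\operatorname{Im}z|$, Stokes' formula gives
$$\langle f,g\rangle=\frac1\pi\int_{\mathbb C}\partial\bar\partial\tilde f(z)\,g(z)\,d^2z.\tag{6.5}$$
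Moreover, $\langle f,\log(x-\cdot)\rangle=f(x)$.

By (3.1), (3.2), (3.6) and Lemma 3.1, the functions $\mathfrak m_0$, $\mathfrak m_1$, $\hat{\mathfrak m}_0$ and $\sqrt n\|Y_j\|_4$ are bounded by $C|\operatorname{Im}z|^{-C}$. Likewise, $\mathfrak v$ and $\sum_j\mathbb E_jY_jY_j'$ are bounded by $C|\operatorname{Im}z\operatorname{Im}w|^{-C}$. These bounds contain no factor $n^\varepsilon$. Hence $\mu$ and $\sigma$ are bounded, and (6.3) and (6.4) can be integrated in (6.5) by dominated convergence.

Proposition 5.1 and (5.1) now give
$$\operatorname{tr}f(M)-\int f\,d\nu=\mu(f)+\sum_j\langle f,Y_j\rangle+o_P(1),$$
and the same holds for each subsample. The summands are real martingale differences for one filtration, and their fourth moments sum to $O(1/n)$. By (6.4), their predictable covariances differ from the stated ones by $o_P(1)$. The martingale CLT [14, Corollary 3.1] and the Cramér–Wold device prove (i) and (ii) for compactly supported test functions.

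For general $f_i$, choose $\varphi\in C_c^\infty$ with $0\le\varphi\le1$ that equals $1$ near the interval in the theorem and is supported where all the $f_i$ are smooth. By Lemma 3.1,
$$\int\varphi\,d\nu=p,\qquad\mu(\varphi)=0,\qquad\sigma(\varphi,\varphi)=0.$$
The case already proved gives $p-\operatorname{tr}\varphi(M)\to0$ in probability. An eigenvalue outside the support of $\varphi$ would make this difference at least $1$. So, with probability tending to one, there is no such eigenvalue for any of the subsamples. We may therefore replace each $f_i$ by a function in $C_c^\infty$ that agrees with it on the support of $\varphi$. This does not change $\int f_i\,d\nu$, $\mu$ or $\sigma$, and the theorem follows. ∎
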